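\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\par\medskip}
\newenvironment{prfn}[1]{\noindent {\it Proof of #1} \ }{\hfill $\Box$\par\medskip}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{The Inversion Symmetry of the WDVV Equations and the Fourier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Liu, Xu and Zhang, the inversion symmetry of the WDVV equations acts on the topological deformation of a principal hierarchy as a reciprocal transformation followed by a Miura type transformation. We give a short proof of this theorem by showing that the symmetry acts on tau functions as the formal Fourier transform in the spatial variable. The proof uses no Hamiltonian structures. It gives the Miura type transformation explicitly, and it confirms the conjecture of the same authors on the higher genus free energies.
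\end{abstract}

\section{Introduction}

An analytic function $F(v^1,\dots,v^n)$ is a conformal solution of the Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations if it has the following properties, where $\p_\alpha=\p/\p v^\alpha$ and repeated upper and lower Greek indices are summed:
\begin{itemize}
\item[i)] The matrix $\eta_{\alpha\beta}=\p_1\p_\alpha\p_\beta F$ is constant and has an inverse $\eta^{\alpha\beta}$;
\item[ii)] The product $\p_\alpha\cdot\p_\beta=\eta^{\gamma\nu}(\p_\alpha\p_\beta\p_\nu F)\,\p_\gamma$, whose unity is $e=\p_1$, is associative;
\item[iii)] For an Euler vector field $E$ and a constant $d$, the function $E(F)-(3-d)F$ is a polynomial of degree at most two.
\end{itemize}
Dubrovin \cite{D} described such solutions geometrically as Frobenius manifolds, and attached to each of them an integrable hierarchy of hydrodynamic type, the principal hierarchy. When the product is semisimple, Dubrovin and Zhang \cite{DZ2} singled out a dispersive deformation of this hierarchy by requiring that the Virasoro symmetries act linearly on its tau functions. It is called the topological deformation.

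We keep the standing assumptions of \cite{LXZ}: $n\ge2$, $\eta_{\alpha\beta}=\delta_{\alpha+\beta,n+1}$, and
\[E=\sum_{\alpha=1}^n\Big(1-\frac d2-\mu_\alpha\Big)v^\alpha\p_\alpha,\qquad \mu_1=-\frac d2,\qquad \mu_\alpha+\mu_{n+1-\alpha}=0.\]
The inversion symmetry \cite[Appendix B]{D} then produces a second conformal solution, with the same matrix $\eta$:
\begin{equation}\label{inv}
\begin{split}
&\hat v^1=\frac{\eta_{\alpha\beta}v^\alpha v^\beta}{2v^n},\qquad \hat v^i=\frac{v^i}{v^n}\quad(1<i<n),\qquad \hat v^n=-\frac1{v^n},\\
&\hat F(\hat v)=(v^n)^{-2}\Big(F(v)-\frac12v^1\eta_{\alpha\beta}v^\alpha v^\beta\Big).
\end{split}
\end{equation}

Liu, Xu and Zhang \cite{LXZ} showed that the principal hierarchies of $F$ and $\hat F$ differ by a reciprocal transformation (see also \cite{MS}), and their genus zero free energies by a Legendre transformation. Their main result \cite[Theorem 6.2]{LXZ} says that the two topological deformations also differ by a reciprocal transformation, up to a Miura type transformation. Its proof compares bihamiltonian structures. It uses the theory of Jacobi structures and their reciprocal transformations \cite{LZ2}, the quasi-triviality of bihamiltonian deformations and their classification by central invariants \cite{DLZ,LZ1}, and the value $\frac1{24}$ of these invariants for topological deformations. It also assumes the polynomiality of the second Hamiltonian structure, which was established later by Liu, Wang and Zhang \cite{LWZ}. The form of the Miura type transformation was left as a conjecture \cite[Conjecture 6.5]{LXZ}.

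In this paper we derive both the theorem and the conjecture from the definition of the topological deformation. The Legendre transformation is the leading term of the Fourier transform
\[\tau\ \longmapsto\ \int e^{-x\hat x/\e^2}\,\tau\,dx .\]
This map is linear and carries the Virasoro operators of $F$ to those of $\hat F$, so it preserves the property that defines the topological deformation. The remaining terms of its stationary phase expansion give the Miura type transformation. Apart from the basic genus zero theory of \cite{D}, the proof uses only the construction of the topological deformation, recalled in Theorem \ref{thm-DZ}. No result of \cite{LXZ} is assumed.

Several of the ideas have appeared before. That a partition function changes by a Fourier transform under a change of polarization is a familiar principle in topological string theory \cite{W,ABK}, and the treatment of Virasoro operators as quantized linear symplectic vector fields follows Givental \cite{G}. The closest work after \cite{LXZ} is that of Dunin-Barkowski, Shadrin and Spitz \cite{DSS}. They realize the inversion by an element of the Givental group, recover its action on the Hamiltonians of the principal hierarchy, and note that this formally determines its action on the deformation as well. For the other discrete symmetries of the WDVV equations, those of type I, Yang \cite{Y} deduced an identity of partition functions from a comparison of monodromy data; see also \cite{LQZ}.

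Sec.\,\ref{sec-2} collects the definitions. In Sec.\,\ref{sec-3} we give short proofs of the genus zero results of \cite{LXZ} that we need. In Sec.\,\ref{sec-4} we define the Fourier transform and apply it to the Virasoro operators. The theorem and the conjecture are proved in Sec.\,\ref{sec-5}, see Theorem \ref{thm-main} and Corollary \ref{cor-G}.

\section{Principal Hierarchies and Their\\ Topological Deformations}\label{sec-2}

Let $F$ be semisimple. The identities to be proved are local and extend by continuity from a dense open set, so we work on a small domain $M$ where $v^n\ne0$ and multiplication by $E$ has distinct eigenvalues. We write $\langle\,,\rangle$ for the metric $\eta$ and for its dual, $\nabla$ for its Levi-Civita connection, $v_\alpha=\eta_{\alpha\beta}v^\beta$, and $\mu=\mathrm{diag}(\mu_1,\dots,\mu_n)$. If $\phi(z)$ is a row vector of formal series, $\phi_{\alpha,p}$ denotes the coefficient of $z^p$ in its entry $\phi_\alpha(z)$.

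\begin{dfn}\label{dfn-cal}
A conformal calibration of $F$ consists of a row vector $\theta(z)$ of functions on $M$ with $\theta_\alpha(z)=\eta_{1\alpha}z^{-1}+v_\alpha+O(z)$, and a matrix polynomial $R(z)=\sum_{k\ge1}R_kz^k$ with constant coefficients, such that
\begin{align}
&(\nabla d\theta)(X,Y)=z\,d\theta(X\cdot Y),\qquad e(\theta)=z\theta,\label{cal-1}\\
&\langle d\theta_\alpha(z),d\theta_\beta(-z)\rangle=\eta_{\alpha\beta},\label{cal-2}\\
&E(\theta)=\Big(D+\frac{1-d}2\Big)\theta,\label{cal-3}\\
&[\mu,R(z)]=z\p_zR(z),\qquad \eta R(z)+R(-z)^\top\eta=0.\label{cal-4}
\end{align}
Here $X,Y$ are arbitrary vector fields, and $D$ acts on row vectors by
\[D\phi=z\p_z\phi+\phi\,\Big(\frac12+\mu+R(z)\Big).\]
\end{dfn}

The constant $\eta_{1\alpha}z^{-1}$ is added to the usual generating function to shorten the formulae. Let $\Theta(z)=\eta+O(z)$ be the matrix with rows $\p_1\theta,\dots,\p_n\theta$. Differentiation of \eqref{cal-3} gives the usual quasi-homogeneity condition
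\begin{equation}\label{cal-5}
E(\Theta)=z\p_z\Theta+\mu\Theta+\Theta\mu+\Theta R(z),
\end{equation}
and the first row of \eqref{cal-5} gives back \eqref{cal-3}. The further condition $\theta_{\alpha,1}=\p_\alpha F$ of \cite{LXZ} only normalizes the terms of degree at most two in $F$. These play no role below, so we do not impose it.

We use capital letters for pairs $A=(\alpha,p)$ with $p\ge0$, abbreviate the pair $(1,0)$ to $0$, and put $x=t^0$, $\p_A=\p/\p t^A$. The principal hierarchy consists of the commuting flows
\[\p_{\alpha,p}\,v_\beta=\p_x\big(\p_\beta\theta_{\alpha,p+1}\big).\]
Its two-point functions $\Omega_{AB}(v)$ are the coefficients of the matrix
\[\Omega_{\alpha\beta}(z,\zeta)=\sum_{p,q\ge0}\Omega_{\alpha,p;\beta,q}\,z^p\zeta^q=\frac{\langle d\theta_\alpha(z),d\theta_\beta(\zeta)\rangle-\eta_{\alpha\beta}}{z+\zeta}.\]
In particular $\Omega_{0A}=\theta_A$ and $\Omega_{00}=v^n$.

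Functions of $t$ will be formal power series centered at a point $t_*$ with finitely many nonzero coordinates. A jet $(v,v_x,\dots)$ over $M$ is \emph{generic} if $v_x$ is invertible in the algebra $T_vM$. A \emph{genus zero free energy} is a series $f(t)$ such that
\[\p_A\p_Bf=\Omega_{AB}(v(t))\]
for some $v(t)$ whose jet at $t_*$ is generic. Then $v_\alpha=\p_x\p_{\alpha,0}f$ solves the principal hierarchy. Conversely, any formal initial datum $v(x)$ extends to a solution, and any solution has a free energy \cite{D}. Hence every generic jet occurs.

To write down the Virasoro operators, define a row vector $J(z)$ of operators by
\[J_{\alpha,p}=\e\,\p_{\alpha,p},\qquad J_{\alpha,-p-1}=(-1)^p\e^{-1}\eta_{\alpha\beta}t^{\beta,p}\qquad(p\ge0).\]
Put $D_{-1}=z$ and $D_m=D(D+1)\cdots(D+m)\,z^{-m}$ for $m\ge0$. Then
\[L_m=\frac12\sum_{p\in\Z}(-1)^p\eta^{\alpha\beta}:\!J_{\alpha,-p-1}\,(D_mJ)_{\beta,p}\!:+\,\frac{\delta_{m,0}}4\,\mathrm{tr}\Big(\frac14-\mu^2\Big),\qquad m\ge-1,\]
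where the colons place derivatives on the right. This is the definition of \cite[Sec.\,2]{DZ1}. Indeed, the first equation of \eqref{cal-4} says that multiplication by $R(z)$ commutes with $D$, and the Taylor expansion of $D_m$ in $R(z)$ gives the matrices $P_m$ used there. By Theorem 1 of \cite{DZ1} and its proof, the coefficient matrix of this quadratic expression in $J$ is symmetric and the $L_m$ obey the Virasoro relations. Since $[J_{\alpha,p},J_{\beta,q}]=(-1)^p\eta_{\alpha\beta}\delta_{p+q+1,0}$, we thus have
\begin{equation}\label{vir}
[J(z),L_m]=D_mJ(z),\qquad [L_k,L_m]=(k-m)L_{k+m}.
\end{equation}
Denote by $\ell_m(f)$ the coefficient of $\e^{-2}$ in $e^{-f/\e^2}L_m\,e^{f/\e^2}$.

\begin{thm}[\cite{DZ1}, {\cite[Sec.\,3.10]{DZ2}}]\label{thm-DZ}
If $f$ is a genus zero free energy, then so is $f+s\,\ell_m(f)$ modulo $s^2$. There is a series $\Delta F=\sum_{g\ge1}\e^{2g-2}F_g$, each $F_g$ being a function of finitely many of the variables $v,v_x,\dots$ on the generic jets, such that
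\[\tau[f]=\exp\big(\e^{-2}f+\Delta F(v,v_x,\dots)\big),\qquad v_\alpha=\p_x\p_{\alpha,0}f,\]
satisfies
\begin{equation}\label{lin}
\p_s\,\tau[f+s\,\ell_m(f)]\,\big|_{s=0}=L_m\,\tau[f]
\end{equation}
for all $m\ge-1$ and all genus zero free energies $f$. The functions $F_g$ are unique up to additive constants.
\end{thm}

Written as an identity on the jet space, \eqref{lin} is the loop equation; a concise account is in \cite[Sec.\,2]{LWZ}. Branches of logarithms only affect the additive constant in $F_1$.

\begin{dfn}
The topological deformation is the principal hierarchy rewritten in the variables
\[w_\alpha=v_\alpha+\e^2\p_x\p_{\alpha,0}\Delta F=\e^2\p_x\p_{\alpha,0}\log\tau[f].\]
Its densities are $h_A=\theta_A(v)+\e^2\p_x\p_A\Delta F=\e^2\p_x\p_A\log\tau[f]$.
\end{dfn}

At each order in $\e$ these flows and densities are differential polynomials in $w$ \cite{BPS}, although our argument does not depend on this.

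\section{The Inversion Symmetry in Genus Zero}\label{sec-3}

Regard $v$ and $\hat v$ as two coordinate systems on $M$, and mark the objects attached to $\hat F$ by a hat. According to \cite[Appendix B]{D}, the solutions $F$ and $\hat F$ have the same product, unity and Euler vector field, the metric of $\hat F$ is $(v^n)^{-2}\langle\,,\rangle$, and
\[\hat d=2-d,\qquad\hat\mu=\mathrm{diag}(\mu_n-1,\mu_2,\dots,\mu_{n-1},\mu_1+1).\]
The change of $\mu$ is produced by the matrix $T(z)$ that acts on row vectors by
\[\phi\,T(z)=(-z\phi_n,\ \phi_2,\ \dots,\ \phi_{n-1},\ z^{-1}\phi_1).\]
It satisfies $\mu T=T\hat\mu+z\p_zT$ and $T(-z)^\top\eta\,T(z)=\eta$. Put $\hat R=T^{-1}RT$, and let $\hat D$ be the operator built from $\hat\mu$ and $\hat R$. The first identity for $T$ gives
\begin{equation}\label{DT}
\hat D(\phi\,T)=(D\phi)\,T.
\end{equation}

The calibration of $\hat F$ chosen in \cite{LXZ} is the following one.

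\begin{prp}\label{prp-cal}
The vector $\hat\theta(z)=\theta(z)T(z)/v^n$ and the matrix $\hat R(z)$ form a conformal calibration of $\hat F$.
\end{prp}

\begin{prf}
Equation \eqref{cal-2} is equivalent to $\Theta(-z)\eta^{-1}\Theta(z)^\top=\eta$. The $(1,1)$ entry gives $\theta(-z)\eta^{-1}\theta(z)^\top=0$, whose constant term is $v_\alpha v^\alpha=2\theta_{1,1}$. Comparing with \eqref{inv} we get $\hat\theta_\alpha=\eta_{1\alpha}z^{-1}+\hat v_\alpha+O(z)$.

Write $\rho=v^n$ and $\psi=\theta/\rho$. The gradient of $\rho$ is $e$, so $e(\rho)=0$, $e(\psi)=z\psi$ and $\langle X,Y\rangle=d\rho(X\cdot Y)$. The Levi-Civita connection of the rescaled metric is
\[\hat\nabla_XY=\nabla_XY-\rho^{-1}\big(X(\rho)Y+Y(\rho)X-\langle X,Y\rangle e\big).\]
As $\nabla d\rho=0$ and $\rho\,d\psi=d\theta-\psi\,d\rho$, it follows that
\begin{align*}
\rho\,(\hat\nabla d\psi)(X,Y)&=(\nabla d\theta)(X,Y)-\langle X,Y\rangle\,e(\psi)\\
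&=z\,(d\theta-\psi\,d\rho)(X\cdot Y)=z\rho\,d\psi(X\cdot Y).
\end{align*}
So $\hat\theta=\psi T$ satisfies \eqref{cal-1}. The dual metric of $\hat F$ is $\rho^2\langle\,,\rangle$, and
\begin{equation}\label{pair}
\rho^2\langle d\psi_\alpha(z),d\psi_\beta(\zeta)\rangle=\langle d\theta_\alpha(z),d\theta_\beta(\zeta)\rangle-(z+\zeta)\,\frac{\theta_\alpha(z)\theta_\beta(\zeta)}{\rho}.
\end{equation}
Setting $\zeta=-z$ and using the second identity for $T$ we obtain \eqref{cal-2}. From $E(\rho)=(1-d)\rho$ we get $E(\psi)=(D+\frac{1-\hat d}2)\psi$, and \eqref{DT} turns this into \eqref{cal-3}.

The two equations \eqref{cal-4} pass to $\hat R$ by the two identities for $T$. Finally, differentiating \eqref{cal-3} we get \eqref{cal-5} for $\hat\Theta=\eta+O(z)$. Since $\hat\mu\eta+\eta\hat\mu=0$, it shows that the Laurent polynomial $\hat R(z)$ contains only positive powers of $z$.
\end{prf}

Relabel the times other than $x$ by
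\[\hat t^{1,p+1}=-t^{n,p},\qquad \hat t^{n,p}=t^{1,p+1},\qquad \hat t^{i,p}=t^{i,p}\qquad(1<i<n,\ p\ge0).\]
We abbreviate this to
\begin{equation}\label{times}
\hat t^A=\sigma_A\,t^{\bar A}\qquad(A\ne0,\ \sigma_A=\pm1),
\end{equation}
and write $\hat x=\hat t^0$. Let $S(t)$ be a series, possibly depending on formal parameters, with $S_{xx}$ invertible. Its Legendre transform is
\[S^*(\hat t)=S-x\hat x,\qquad\mbox{where $x$ is determined by }\hat x=S_x.\]
We have $S^*_{\hat x}=-x$ and $\hat\p_AS^*=\sigma_A\p_{\bar A}S$. In particular $S$ is recovered from $S^*$. Differentiating once more, we express the Hessian $H^*$ of $S^*$ through the Hessian $H$ of $S$: for $A,B\ne0$,
\begin{equation}\label{hess}
H^*_{00}=-\frac1{H_{00}},\quad H^*_{0A}=\sigma_A\frac{H_{0\bar A}}{H_{00}},\quad
H^*_{AB}=\sigma_A\sigma_B\Big(H_{\bar A\bar B}-\frac{H_{0\bar A}H_{0\bar B}}{H_{00}}\Big).
\end{equation}

\begin{prp}\label{prp-leg}
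The map $f\mapsto f^*$ is a bijection from the genus zero free energies of $F$ to those of $\hat F$. When $\hat x=f_x$, the corresponding solutions $v(t)$ and $\hat v(\hat t)$ are related by \eqref{inv}, and $\p_x=v^n\p_{\hat x}$.
\end{prp}

\begin{prf}
By \eqref{pair},
\[\hat\Omega(z,\zeta)=T(z)^\top\Big(\Omega(z,\zeta)-\frac{\theta(z)^\top\theta(\zeta)}{v^n}\Big)T(\zeta)+\frac{T(z)^\top\eta\,T(\zeta)-\eta}{z+\zeta}.\]
Take the coefficients of $z^p\zeta^q$ with $p,q\ge0$. The last term does not contribute, since its only nonzero entries are $-1/z$ and $-1/\zeta$. For any row vector we have $(\phi T)_0=-\phi_{n,-1}$ and $(\phi T)_A=\sigma_A\phi_{\bar A}$ if $A\neq0$. Since $\theta_{n,-1}=1$ and $\theta_A=\Omega_{0A}$, we find that $(\hat\Omega_{AB})$ is obtained from $(\Omega_{AB})$ by the rule \eqref{hess}.

This rule is injective. Hence $f$ has Hessian $\Omega(v)$ if and only if $f^*$ has Hessian $\hat\Omega(\hat v)$. Finally $\p\hat x/\p x=f_{xx}=v^n$, so the tangent vectors $v_x$ and $\hat v_{\hat x}$ are proportional and genericity is preserved.
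\end{prf}

\section{The Fourier Transform and the\\ Virasoro Operators}\label{sec-4}

Define the formal Gaussian integral by linearity and the moments
\begin{equation}\label{mom}
\int\xi^{2j}e^{h\xi^2/2}\,d\xi=(2j-1)!!\,(-h)^{-j-\frac12},\qquad\int\xi^{2j+1}e^{h\xi^2/2}\,d\xi=0.
\end{equation}
These formulae show at once that the integral vanishes on $\xi$-derivatives and commutes with $\p/\p h$.

Let $S$ be a power series in $t-t_*$, $\e^2$ and a parameter $s$, with $h=S_{xx}$ invertible, and let $x=X(\hat t)$ solve $S_x=\hat x$. Consider expressions $\Psi=a\,e^{S/\e^2}$, where $a$ is a Laurent series in $\e$ whose coefficients are power series in $t-t_*$ and $s$. Their \emph{Fourier transform} is
\[\I\,\Psi=\int\Big(e^{-x\hat x/\e^2}\,\Psi\Big)\Big|_{x=X+\e\xi}\,d\xi ,\]
regarded as a function of $\hat t$ by means of \eqref{times}. To see that it is well defined, note that
\[\frac{S-x\hat x}{\e^2}\Big|_{x=X+\e\xi}=\frac{S^*}{\e^2}+\sum_{k\ge0}\frac{\e^k\xi^{k+2}}{(k+2)!}\,\p_x^kh\,\Big|_{x=X}.\]
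So the integrand is $e^{S^*/\e^2}e^{h\xi^2/2}$ times a series in $\e$ with coefficients polynomial in $\xi$. For $a=1$ we obtain
\begin{equation}\label{phase}
\log\I\,e^{S/\e^2}=\e^{-2}S^*+\Gamma,
\end{equation}
where
\begin{equation}\label{Gamma}
\begin{split}
\Gamma&=\log\int\exp\Big(\sum_{k\ge0}\frac{\e^k\xi^{k+2}}{(k+2)!}\,\p_x^kh\Big)d\xi\\
&=-\frac12\log(-h)+\e^2\Big(\frac{h_{xx}}{8h^2}-\frac{5h_x^2}{24h^3}\Big)+\cdots
\end{split}
\end{equation}
is evaluated at $x=X$. Odd powers of $\e$ come with odd powers of $\xi$ and drop out. We rewrite $\Gamma$ in terms of $u=S^*_{\hat x\hat x}$ by substituting $h=-1/u$ and $\p_x=-u^{-1}\p_{\hat x}$. With $u_k=\p_{\hat x}^ku$, this gives
\begin{equation}\label{Gamma-u}
\Gamma(u)=\frac12\log u+\e^2\Big(\frac{u_2}{8u^2}-\frac{u_1^2}{6u^3}\Big)+\cdots.
\end{equation}
The series $\Gamma(u)$ is universal. In \eqref{Gamma} the power of $\e$ counts the derivatives, so for $k\ge1$ the coefficient of $\e^{2k}$ in $\Gamma(u)$ is a polynomial in $u^{-1},u_1,u_2,\dots$ of differential degree $2k$.

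\begin{prp}\label{prp-vir}
The transform $\I$ commutes with $\p_s$, and $\I\circ L_m=\hat L_m\circ\I$ for all $m\ge-1$.
\end{prp}

\begin{prf}
By \eqref{mom} we may integrate by parts in $\xi$, and we may differentiate under the integral with respect to $\hat t$ and $s$ at fixed $\xi$. A derivative $\p$ at fixed $\xi$ differs from the same derivative at fixed $x$ by $\e^{-1}(\p X)\p_\xi$, which contributes nothing to the integral. Therefore $\I$ commutes with $\p_s$ and obeys the usual rules
\begin{equation}\label{rules}
\begin{aligned}
&\I\circ x=-\e^2\p_{\hat x}\circ\I,&\qquad&\I\circ\e^2\p_x=\hat x\circ\I,\\
&\I\circ t^{\bar A}=\sigma_A\hat t^A\circ\I,&&\I\circ\p_{\bar A}=\sigma_A\hat\p_A\circ\I\qquad(A\ne0).
\end{aligned}
\end{equation}
Let $\kappa$ be the substitution of operators defined by these rules; it preserves commutators. By the definition of $J$, the rules read
\[\kappa(J_{n,p-1})=-\hat J_{1,p},\qquad\kappa(J_{1,p})=\hat J_{n,p-1},\qquad\kappa(J_{i,p})=\hat J_{i,p}\]
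for $p\in\Z$ and $1<i<n$, the first line of \eqref{rules} being the case $p=0$ of the first two equations. In other words,
\[\kappa\big(J(z)\,T(z)\big)=\hat J(z).\]

Only finitely many terms of $L_m$ contain $x$ or $\p_x$, so $\kappa(L_m)$ is again a normally ordered quadratic operator plus a constant. When all but finitely many times are set to zero, only finitely many terms of $L_m\Psi$ remain. We may thus apply \eqref{rules} term by term, and get $\I\circ L_m=\kappa(L_m)\circ\I$. By \eqref{vir} and \eqref{DT},
\[[\hat J,\kappa(L_m)]=\kappa\big((D_mJ)\,T\big)=\hat D_m\hat J=[\hat J,\hat L_m].\]
So $\kappa(L_m)-\hat L_m$ commutes with all $\hat t^A$ and $\hat\p_A$, and is a constant. Constants drop out of commutators, whence
\[(m+2)\,\kappa(L_m)=[\kappa(L_{m+1}),\kappa(L_{-1})]=[\hat L_{m+1},\hat L_{-1}]=(m+2)\,\hat L_m .\]
This proves the proposition.
\end{prf}

\section{The Inversion of the Topological\\ Deformations}\label{sec-5}

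Following \cite{LXZ}, apply to the topological deformation of $F$ the reciprocal transformation
\begin{equation}\label{recip}
d\hat x=\sum_Ah_A\,dt^A,\qquad\hat t^A=\sigma_A\,t^{\bar A}\quad(A\ne0),
\end{equation}
and take as new unknown functions
\begin{equation}\label{tilde}
\tilde w^1=\frac{h_{1,1}}{w^n},\qquad\tilde w^i=\frac{w^i}{w^n}\quad(1<i<n),\qquad\tilde w^n=-\frac1{w^n}.
\end{equation}
Here $w^n=h_{1,0}$. We call the resulting flows $\p\tilde w^\alpha/\p\hat t^A$ the \emph{transformed hierarchy}. In \cite{LXZ} the same flows are written in Hamiltonian form, with the times denoted by $\tilde t$. The next statement is Theorem 6.2 of that paper, with the transformation made explicit.

\begin{thm}\label{thm-main}
Let $F$ be a semisimple conformal solution of the WDVV equations with a conformal calibration $\theta$. The Miura type transformation
\begin{equation}\label{miura}
\hat w^\alpha=\tilde w^\alpha+\e^2\,\p_{\hat x}\Big(\sum_{k\ge0}\frac{\p\Gamma}{\p u_k}\Big|_{u=\tilde w^n}\,\p_{\hat x}^{k+1}\tilde w^\alpha\Big),\qquad\alpha=1,\dots,n,
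\end{equation}
takes the transformed hierarchy to the topological deformation of the principal hierarchy of $\hat F$ with calibration $\hat\theta$.
\end{thm}

\begin{lem}\label{lem-main}
The additive constants in $\Delta\hat F$ can be chosen so that
\[\hat\tau[f^*]=\I\,\tau[f]\]
for every genus zero free energy $f$ of $F$.
\end{lem}

\begin{prf}
We check that $\I\,\tau[f]$ has the two properties which, by Theorem \ref{thm-DZ}, characterize $\hat\tau[f^*]$.

The first is the jet representation. Put $S=f+\e^2\Delta F$, and let $x=X_0(\hat t)$ solve $f_x=\hat x$. The Taylor expansion of $S-x\hat x$ at $X_0$ is
\[\varphi(y):=(S-x\hat x)\big|_{x=X_0+y}=f^*+\sum_{k\ge2}\frac{y^k}{k!}\,\p_x^{k-2}v^n+\e^2\sum_{k\ge0}\frac{y^k}{k!}\,\p_x^k\Delta F .\]
The critical point $y=X-X_0=O(\e^2)$ is found from $\varphi'(y)=0$ order by order in $\e^2$, dividing only by $v^n$. At this point $S^*=\varphi(y)$ and $\p_x^kh=\varphi^{(k+2)}(y)$. Hence each coefficient of the power series
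\[K=\e^{-2}(S^*-f^*)+\Gamma\]
in $\e^2$ is a function, the same for all $f$, of finitely many of $v,v_x,\dots$ evaluated at $X_0$. By Proposition \ref{prp-leg} these are functions of $\hat v,\hat v_{\hat x},\dots$. So \eqref{phase} becomes
\begin{equation}\label{jet}
\I\,\tau[f]=Z[f^*],\qquad Z[f^*]:=\exp\big(\e^{-2}f^*+K(\hat v,\hat v_{\hat x},\dots)\big).
\end{equation}

The second is the linearization condition. The series $f_s=f+s\,\ell_m(f)$ is a genus zero free energy modulo $s^2$, so the derivation of \eqref{jet} applies to it modulo $s^2$. By \eqref{lin} and Proposition \ref{prp-vir} we have, at $s=0$,
\[\p_sZ[f_s^*]=\I\,\p_s\tau[f_s]=\I\,L_m\tau[f]=\hat L_mZ[f^*].\]
Dividing by $Z[f^*]$ and taking the coefficient of $\e^{-2}$, we get $f_s^*=f^*+s\,\hat\ell_m(f^*)$ modulo $s^2$. The last display is therefore the condition \eqref{lin} for $\hat F$, with $K$ in place of $\Delta\hat F$. By Proposition \ref{prp-leg} it holds for every genus zero free energy of $\hat F$, so $K=\Delta\hat F$ up to additive constants.
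\end{prf}

\begin{prfn}{Theorem \ref{thm-main}}
By the description of $\Gamma(u)$ after \eqref{Gamma-u}, the coefficient of $\e^{2g}$ in \eqref{miura} is a differential polynomial of degree $2g$. So \eqref{miura} is a Miura type transformation.

Let $f$ be a genus zero free energy and $S=\e^2\log\tau[f]$. On the corresponding solution of the topological deformation we have $h_A=\p_AS_x$, so \eqref{recip} is integrated by $\hat x=S_x$. Comparing \eqref{tilde} with \eqref{hess}, we see that the resulting solution of the transformed hierarchy is $\tilde w_\alpha=\p_{\hat x}\hat\p_{\alpha,0}S^*$. In particular
\[\tilde w^n=S^*_{\hat x\hat x},\qquad\hat\p_{\alpha,0}\tilde w^n=\p_{\hat x}\tilde w_\alpha .\]
Lemma \ref{lem-main} and \eqref{phase} give
\begin{equation}\label{key}
\e^2\log\hat\tau[f^*]=S^*+\e^2\,\Gamma(\tilde w^n).
\end{equation}
Applying $\p_{\hat x}\hat\p_{\alpha,0}$, we find that \eqref{miura} sends $\tilde w$ to $\hat w_\alpha=\e^2\p_{\hat x}\hat\p_{\alpha,0}\log\hat\tau[f^*]$.

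Thus $\hat w=\hat v+O(\e^2)$ solves both the image of the transformed hierarchy under \eqref{miura} and the topological deformation for $\hat F$. Suppose that the right hand sides of their $\hat t^A$-flows were different. The first nonzero coefficient in the $\e$-expansion of the difference would vanish on the jet of $\hat v$, for every $f$. By Proposition \ref{prp-leg} these jets exhaust the generic jets, a contradiction. Hence the two hierarchies coincide.
\end{prfn}

The free energy assigned in \cite{LXZ} to the transformed hierarchy is $\log\tilde\tau=\log\tau-x\,\p_x\log\tau=\e^{-2}S^*$. Equation \eqref{key} compares it with $\log\hat\tau$, and so settles Conjecture 6.5 of that paper.

\begin{cor}\label{cor-G}
Up to an additive constant,
\[\log\tilde\tau-\log\hat\tau=-\frac12\log\hat w^n+\sum_{g\ge2}\e^{2g-2}\,\G_g(\hat w^n),\]
where $\G_g$ is a differential polynomial of degree $2g-2$ in $\hat w^n$ alone, which depends neither on $F$ nor on $n$.
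\end{cor}

\begin{prf}
By \eqref{key} the left hand side is $-\Gamma(u)$ with $u=\tilde w^n$, and
\[\hat w^n=u+\e^2\,\p_{\hat x}^2\,\Gamma(u).\]
This is a universal Miura type transformation of a single unknown function. It remains to invert it and to substitute the result into $-\Gamma(u)$.
\end{prf}

For example, $u=\hat w^n-\frac{\e^2}2\p_{\hat x}^2\log\hat w^n+O(\e^4)$, and \eqref{Gamma-u} gives
\[\G_2=\frac{\hat w^n_{\hat x\hat x}}{8(\hat w^n)^2}-\frac{(\hat w^n_{\hat x})^2}{12(\hat w^n)^3}.\]
This agrees with the expression computed in \cite{LXZ} for the Coxeter groups $I_2(k)$ and $A_3$.

\end{document}
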